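\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Span}{\mathbb{S}\mathrm{pan}}
\newcommand{\Prof}{\mathbb{P}\mathrm{rof}}
\newcommand{\Pure}{\mathbb{P}\mathrm{ure}}
\newcommand{\Mod}{\mathbb{M}\mathrm{od}}
\newcommand{\Sp}{\mathbf{Span}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\hc}{\mathbin{|}}
\newcommand{\hto}{\nrightarrow}

\title{Characterizing Spans and Profunctors\\ without Unit-Purity}
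\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Cartesian and fibrant double category is a double category of
spans if and only if it has strong Eilenberg-Moore objects and one canonical
functor out of its vertical category reflects isomorphisms. The
Eilenberg-Moore objects may be taken for comonads or for co-pointed arrows.
This removes unit-purity and discreteness from the characterizations of
Aleiferi and of Hoshino and Nasu, and it weakens the axiom by which the latter
corrected the former. We then classify all the models of Aleiferi's original
axioms, and find some that come from no factorization system. Finally, we
characterize the double categories of profunctors internal to a category with
pullbacks, which settles a corrected form of a conjecture of Aleiferi.
\end{abstract}

\section{Introduction}

Bicategories of spans were characterized by Carboni, Kasangian, and Street
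\cite{CKS84} in terms of tabulations. Later, Lack, Walters, and Wood
\cite{LWW10} recognized them among Cartesian bicategories by two axioms:
comonads have Eilenberg-Moore objects, and left adjoints are comonadic. Building
on this and on work of Niefield \cite{Nie12}, Aleiferi carried the problem over
to double categories. Her main theorem \cite[Theorem 5.3.2]{Ale18} asserts that
the double categories $\Span(\E)$, with $\E$ finitely complete, are those that
are Cartesian, fibrant, and unit-pure, and in which co-pointed endomorphisms
have strong Eilenberg-Moore objects.

Hoshino and Nasu \cite[Section 4.3]{HN23} noticed that this statement needs a
further hypothesis; indeed, sets and relations satisfy all four conditions. They
repaired it by requiring also that every vertical arrow be the Eilenberg-Moore
object of the endomorphism it generates. They keep unit-purity, and their
version for comonads assumes discreteness, a Frobenius condition on the
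diagonals. These results are special cases of their characterization of
relations relative to a stable factorization system, which also extends that of
Lambert \cite{Lam22}.

It turns out that less is needed. In a fibrant double category with terminal
object $I$, the arrow $t:A\to I$ generates a horizontal endomorphism $\Gamma A$
of $I$, functorially in $A$. For spans $\Gamma A$ is $A$ itself, for relations
it is the support of $A$, and for profunctors it is the set of connected
components of $A$. Our main result, Theorem \ref{main}, is that
\begin{quote}
\emph{a double category is equivalent to $\Span(\E)$ for a finitely complete
$\E$ if and only if it is Cartesian and fibrant, its comonads have strong
Eilenberg-Moore objects, and $\Gamma$ reflects isomorphisms.}
\end{quote}
The same holds with co-pointed endomorphisms in place of comonads. Neither
unit-purity nor discreteness is assumed. The case of comonads is the harder one,
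because our Eilenberg-Moore objects are universal only with respect to vertical
arrows, and so the proof of the Frobenius axiom in \cite{LWW10} is not available.

One may still ask what Aleiferi's four conditions do describe. Theorem
\ref{models} shows that their models are given by the stably reflective classes
of arrows that contain the diagonals. Such a class need not be closed under
composition, so there are models beyond those of \cite{HN23}.

The thesis \cite{Ale18} ends by conjecturing a characterization of internal
profunctors. The conjecture is false as stated, and we prove a corrected form of
it in Theorems \ref{modules} and \ref{prof}. Modules in general have been
characterized by Carboni, Kasangian, and Walters \cite{CKW87} and by Kawase
\cite{Kaw25}, using Kleisli objects that are assumed to be universal for
horizontal arrows. We assume only the vertical universal property, and we let
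tabulators supply the rest. No products or coequalizers are assumed.

As background we use the basic theory of double categories from \cite{GP99},
\cite{Shu08}, and \cite{Ale18}, and that of virtual double categories from
\cite{CS10}. The paper is arranged in the following way.

Section 2 sets up the notation, studies tabulators, and introduces the functor
$\Gamma$. In Section 3 we construct strong tabulators from Eilenberg-Moore
objects, first for co-pointed arrows and then for comonads.

Section 4 contains the characterization of spans, examples which show that its
hypotheses are needed, and the classification of the models of the original
axioms. Section 5 treats profunctors, and the conclusion compares the different
lists of axioms.

\section{Double Categories}

\subsection{Fibrant and Virtual Double Categories}

This section collects the standard facts that we use. A double category $\D$ is
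always pseudo. It has a vertical category $D_0$ and a category $D_1$ of
horizontal arrows and cells. We say that a cell $\alpha:M\to N$ lies
\textbf{over} $(f,g)$ if $f$ and $g$ are its vertical sides, and that it is
\textbf{globular} if these are identities. The horizontal arrows $A\hto B$ and
the globular cells form a category $\HH(A,B)$. Composition in $D_0$ and $D_1$ is
written by juxtaposition, in the usual order. Horizontal composition is written
$M\hc N$ and $\alpha\hc\beta$, in \emph{diagrammatic} order, with units $U_A$.
We suppress its associativity and unit isomorphisms. The double category is
\textbf{unit-pure} if every cell $U_A\to U_B$ is of the form $U_f$.

Let $\D$ be \textbf{fibrant}, so that each $f:A\to B$ has a companion
$f_*:A\hto B$ and a conjoint $f^*:B\hto A$. We take the following from
\cite{Shu08}; see also \cite[Section 3.4]{Ale18}. Over $(f,g)$ there are a
Cartesian cell and an op-Cartesian cell
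\[
N(f,g):=f_*\hc N\hc g^*\longrightarrow N
\qquad\text{and}\qquad
M\longrightarrow f^*\hc M\hc g_* .
\]
Thus a cell $M\to N$ over $(f,g)$ has a globular \textbf{transpose}
$f^*\hc M\hc g_*\to N$, and it is op-Cartesian exactly when its transpose is
invertible. If $\alpha$ is Cartesian or op-Cartesian over $(f,1)$, then so is
$\alpha\hc 1_N$. Double functors between fibrant double categories preserve both
kinds of cells.

Every double category has an underlying virtual double category, whose $n$-ary
cells are the cells $M_1\hc\cdots\hc M_n\to N$, or $U_A\to N$ when $n=0$. A
virtual double category arises in this way if and only if it has units and
composites, and these are determined by universal properties
\cite[Section 5]{CS10}. Hence two double categories are equivalent if and only
if their underlying virtual double categories are. We call a functor of virtual
double categories \textbf{fully faithful on cells} if it is bijective on the
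cells with each given boundary. Between virtual double categories with
restrictions $N(f,g)$, such a functor is an equivalence as soon as it is an
equivalence on vertical categories and essentially surjective on each
$\HH(A,B)$.

\subsection{Tabulators}

Tabulators are due to Grandis and Par\'e \cite{GP99}. Until Section 5 we use
only their one-dimensional universal property, as is done in \cite{Ale18}.
Throughout this section $\D$ is fibrant.

\begin{definition}
An \textbf{$X$-element} of a horizontal arrow $M$ is a cell $m:U_X\to M$. We
write $m:a\to b$ if it lies over $(a,b)$, and we write $mh$ for $mU_h$. A
\textbf{tabulator} of $M$ is a $TM$-element $\iota:p\to q$ such that every
element of $M$ is $\iota h$ for a unique vertical arrow $h$. It is
\textbf{strong} if $\iota$ is op-Cartesian.
\end{definition}

Elements $m:a\to b$ of $M$ and $m':b\to c$ of $M'$ compose to an element
$m\hc m':a\to c$ of $M\hc M'$. An element $a\to b$ of $M(f,g)$ is the same as an
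element $fa\to gb$ of $M$.

Let $\Sp(A,B)$ be the category of spans $A\xleftarrow{a}X\xrightarrow{b}B$ in
$D_0$. Following \cite{Nie12}, put $CX=a^*\hc b_*$, and let $\kappa:U_X\to CX$
be the op-Cartesian cell. This defines functors
\[
C:\Sp(A,B)\longrightarrow\HH(A,B).
\]
Globular cells $CX\to M$ correspond to elements $a\to b$ of $M$. Therefore
tabulators exist exactly when these functors have right adjoints $T$, and they
are strong exactly when the counits are invertible. The unit $\eta:X\to TCX$ is
determined by $\iota\eta=\kappa$.

When $\D$ has strong tabulators, we call a span \textbf{tabulating} if it is in
the essential image of $T$. The tabulating spans form a reflective subcategory
of $\Sp(A,B)$, so they are closed under the limits that exist there. They are
also closed under restriction, because $T(M(f,g))$ has the universal property of
the pullback of $TM$ along $f$ and $g$.

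\begin{lemma}\label{reduction}
Let $\iota:p\to q$ be a strong tabulator of $M:A\hto B$, let $N:B\hto Z$, and
let $\gamma:N(q,1)\to N$ be the Cartesian cell. Then the cell
$\chi=\iota\hc\gamma:N(q,1)\to M\hc N$ over $(p,1)$ is op-Cartesian.
\end{lemma}
\begin{proof}
The transpose $p^*\hc q_*\hc N\to M\hc N$ of $\chi$ is the transpose of $\iota$,
whiskered with $N$.
\end{proof}

\begin{proposition}\label{embedding}
If $\D$ is fibrant and unit-pure and has strong tabulators, then $D_0$ has
pullbacks, and $T$ extends to a functor of virtual double categories
$\D\to\Span(D_0)$ which is the identity on $D_0$ and is fully faithful on cells.
\end{proposition}
\begin{proof}
By unit-purity, an element of $U_Z(f,g)$ is a pair $(a,b)$ with $fa=gb$. So the
tabulator of $U_Z(f,g)$ is a pullback of $f$ and $g$, as in
\cite[Proposition 5.2.3]{Ale18}.

For composable $M_1,\dots,M_n$, let $W$ be the composite of the spans $TM_i$. It
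represents composable strings of elements $(m_1,\dots,m_n)$. For
$\alpha:M_1\hc\cdots\hc M_n\to N$, let $T\alpha:W\to TN$ represent
$(m_1,\dots,m_n)\mapsto\alpha(m_1\hc\cdots\hc m_n)$. This is functorial by the
interchange law.

Let $\omega:U_W\to M_1\hc\cdots\hc M_n$ be the composite of the universal
string. Then $T\alpha$ classifies $\alpha\omega$, so it is enough to show that
$\omega$ is op-Cartesian. For $n=0$ it is an identity, and for $n=1$ it is a
strong tabulator. For $n\ge2$, let $q$ be the right leg of $TM_1$. The shorter
path $M_2(q,1),M_3,\dots,M_n$ has the same object $W$, and its cell $\omega'$
satisfies $\omega=(\chi\hc 1)\omega'$. Lemma \ref{reduction} and induction
finish the proof.
\end{proof}

\subsection{Reduced Double Categories}

Here we introduce the condition that will replace unit-purity. We state it first
in a form that does not refer to a terminal object.

\begin{definition}
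A vertical arrow $h:X\to Y$ in a fibrant double category is a \textbf{weak
isomorphism} if there is an op-Cartesian $Y$-element $m$ of some horizontal
arrow such that $mh$ is op-Cartesian too. The double category is
\textbf{reduced} if all weak isomorphisms are invertible.
\end{definition}

Suppose that $D_0$ has a terminal object $I$, and write $t$ for any vertical
arrow to $I$. Applying $C$ to the spans $I\leftarrow X\to I$ gives a functor
\[
\Gamma:D_0\longrightarrow\HH(I,I),\qquad \Gamma X=t^*\hc t_* .
\]

\begin{lemma}\label{gamma}
In this situation, $h$ is a weak isomorphism if and only if $\Gamma h$ is
invertible. So $\D$ is reduced if and only if $\Gamma$ reflects isomorphisms.
\end{lemma}
\begin{proof}
We have $(\Gamma h)\kappa_X=\kappa_Yh$, so $\Gamma h$ is invertible exactly when
$\kappa_Yh$ is op-Cartesian. In that case $h$ is a weak isomorphism. Conversely,
suppose that the elements $m$ and $mh$ of $M$ are op-Cartesian. Composing them
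with $M\to t^*\hc M\hc t_*$ gives op-Cartesian cells over $(t,t)$. Up to a
globular isomorphism the first is $\kappa_Y$, and so the second is $\kappa_Yh$.
\end{proof}

\begin{lemma}\label{unit}
Let $\D$ be fibrant and reduced, and let $X$ be a span such that $CX$ has a
strong tabulator. Then $\eta:X\to TCX$ is invertible, and $\kappa$ is a
tabulator of $CX$.
\end{lemma}
\begin{proof}
Both $\iota$ and $\iota\eta=\kappa$ are op-Cartesian.
\end{proof}

\section{Cartesian Double Categories}

\subsection{Eilenberg-Moore Objects for Co-pointed Arrows}

In this section and the next, $\D$ is fibrant and \textbf{Cartesian} in the
sense of \cite[Section 4.2]{Ale18}. Thus $D_0$ and $D_1$ have finite products,
preserved by source, target, and $U$, and the canonical cells
\begin{equation}\label{interchange}
(M\times N)\hc(M'\times N')\longrightarrow(M\hc M')\times(N\hc N')
\end{equation}
are invertible. Being a double functor, $\times$ preserves Cartesian cells,
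op-Cartesian cells, companions, and conjoints. We write $p_1,p_2$ for vertical
projections, $d$ for diagonals, and $\tau$ for the unique cell from any
horizontal arrow to $U_I$. The associativity and unit isomorphisms of $\times$
are suppressed.

\begin{definition}
Let $P:A\hto A$ be \textbf{co-pointed}, that is, equipped with a globular cell
$\epsilon:P\to U_A$. An element $\theta:u\to u$ of $P$ is \textbf{co-pointed} if
$\epsilon\theta=U_u$. If $(P,\epsilon,\delta)$ is a comonad, a \textbf{comonad
element} is a co-pointed element with $\delta\theta=\theta\hc\theta$. An
\textbf{Eilenberg-Moore object} of a co-pointed arrow is a universal co-pointed
element, and one of a comonad is a universal comonad element. It is
\textbf{strong} if it is op-Cartesian.
\end{definition}

Universality has the same meaning as for tabulators. Strength says that the
canonical cell $u^*\hc u_*\to P$ is invertible, which is how we read
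\cite[Definition 5.1.7]{Ale18}.

\begin{lemma}\label{projection}
For $M:A\hto B$, $f:A\to Z$, and $g:B\to Z$, the projections
\[
(U_Z\times M)(\langle f,1\rangle,1)\longrightarrow M
\qquad\text{and}\qquad
(M\times U_Z)(1,\langle 1,g\rangle)\longrightarrow M,
\]
which lie over $(1,p_2)$ and $(p_1,1)$, are op-Cartesian.
\end{lemma}
\begin{proof}
We have $p_{2*}\cong t_*\times U_B$. The transpose of the first cell is the
composite
\[
(U_Z\times M)(\langle f,1\rangle,1)\hc p_{2*}
\longrightarrow(U_Z\times M)\hc(t_*\times U_B)
\cong t_*\times M\xrightarrow{\ \tau\times1\ }U_I\times M=M .
\]
Each factor is Cartesian and the composite is globular, so it is invertible. The
second statement is dual.
\end{proof}

The next result is \cite[Corollary 5.1.9]{Ale18}, and its construction goes back
to \cite{LWW10}. We include a proof because we need to know that the
\emph{canonical} cell is invertible.

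\begin{proposition}\label{copointed}
If the co-pointed endomorphisms of a Cartesian and fibrant double category have
strong Eilenberg-Moore objects, then it has strong tabulators.
\end{proposition}
\begin{proof}
For $M:A\hto B$, put
\[
M'=(M\times U_B)(1,d):A\times B\hto B,\qquad
G=(U_A\times M')(\langle p_1,1\rangle,1):A\times B\hto A\times B .
\]
The composite projection $\mu:G\to M'\to M$ is op-Cartesian by Lemma
\ref{projection}. The projections to $U_A$ and $U_B$ give a globular cell
$\epsilon:G\to U_{A\times B}$. An element
$\langle a,b\rangle\to\langle a',b'\rangle$ of $G$ consists of elements
$a\to a'$ of $U_A$, $a\to b'$ of $M$, and $b\to b'$ of $U_B$. It is co-pointed
exactly when the first is $U_a$ and the last is $U_b$. So $\mu$ induces a
bijection from the co-pointed elements of $G$ to the elements of $M$. If
$\theta$ is a strong Eilenberg-Moore object of $G$, then $\mu\theta$ is a strong
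tabulator of $M$.
\end{proof}

\subsection{Eilenberg-Moore Objects for Comonads}

In \cite{LWW10}, the arrow $G$ above is made into a comonad by means of the
Frobenius and separability axioms. We have neither. However, when the target of
$M$ is $I$, a comultiplication exists without any extra assumption, and these
special comonads will be enough.

For $M:A\hto I$, define $\widehat M=(U_A\times M)(d,1):A\hto A$. Its projections
are a globular cell $\epsilon:\widehat M\to U_A$ and a cell
$\mu:\widehat M\to M$ over $(1,t)$. By Lemma \ref{projection}, $\mu$ is
op-Cartesian. Each element $m:a\to t$ of $M$ is $\mu\widehat m$ for a unique
co-pointed element $\widehat m$ of $\widehat M$, namely the one with components
$U_a$ and $m$.

\begin{lemma}\label{hat}
For $N:A\hto B$ there is an isomorphism
$\widehat M\hc N\cong d_*\hc(N\times M)$, natural in $M$. Moreover, $\widehat M$
is a comonad with counit $\epsilon$, and all its co-pointed elements are comonad
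elements.
\end{lemma}
\begin{proof}
By \eqref{interchange}, the composite
\[
\widehat M\hc N\longrightarrow(U_A\times M)\hc(N\times U_I)\cong N\times M
\]
is Cartesian over $(d,1)$. This gives the isomorphism. The two components of
this cell are $\epsilon\hc1_N$ and $\mu\hc\tau$. Hence composing with them
identifies the cells into $\widehat M\hc N$ over $(f,g)$ with the pairs of a
cell into $N$ over $(f,g)$ and a cell into $M$ over $(f,t)$. We check all
equations on these components.

Let $\delta:\widehat M\to\widehat M\hc\widehat M$ be the globular cell with
\[
(\epsilon\hc1)\delta=1\qquad\text{and}\qquad(\mu\hc\tau)\delta=\mu .
\]
The components of $(1\hc\epsilon)\delta$ are
$(\epsilon\hc\epsilon)\delta=\epsilon$ and $(\mu\hc\tau)\delta=\mu$, so it is
the identity. Taking $N=\widehat M\hc\widehat M$, both $(\delta\hc1)\delta$ and
$(1\hc\delta)\delta$ have components $\delta$ and $\mu$. Finally, for a
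co-pointed element $\theta$, both $\delta\theta$ and $\theta\hc\theta$ have
components $\theta$ and $\mu\theta$.
\end{proof}

We identify $\Sp(A,I)$ with $D_0/A$, so that $Cx=x^*\hc t_*$ for $x:X\to A$.

\begin{lemma}\label{onesided}
Suppose that $\D$ is reduced and that its comonads have strong Eilenberg-Moore
objects. Then $C:D_0/A\to\HH(A,I)$ is an equivalence, and
$\widehat{Cx}\cong x^*\hc x_*$ naturally in $x$.
\end{lemma}
\begin{proof}
By Lemma \ref{hat}, an element $\iota$ of $M:A\hto I$ is a tabulator if and only
if $\widehat\iota$ is an Eilenberg-Moore object of the comonad $\widehat M$. So
$M$ has a tabulator $\iota$, and $\iota=\mu\widehat\iota$ is op-Cartesian. Thus
$C$ has a right adjoint with invertible counit. By Lemma \ref{unit} the unit is
invertible as well, and $\kappa:U_X\to Cx$ is a tabulator. It follows that
$\widehat\kappa:U_X\to\widehat{Cx}$ is an Eilenberg-Moore object, and so it is
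op-Cartesian over $(x,x)$. It is natural in $x$, since its components $U_x$ and
$\kappa$ are. Its transpose is the required isomorphism.
\end{proof}

The passage from $\HH(A\times B,I)$ to $\HH(A,B)$ through a self-duality of $B$
is familiar from \cite{CW87}, \cite{WW08}, and \cite{HN23}, where the duality
comes from the Frobenius axiom. Here we obtain it from the preceding lemma,
applied to the diagonal of $B$.

\begin{proposition}\label{comonads}
If the comonads of a Cartesian, fibrant, and reduced double category have strong
Eilenberg-Moore objects, then it has strong tabulators.
\end{proposition}
\begin{proof}
Put $e=d^*\hc t_*:B\times B\hto I$ and $e'=t^*\hc d_*:I\hto B\times B$. Define
functors
\begin{align*}
\Phi&:\HH(A,B)\to\HH(A\times B,I), & \Phi M&=(M\times U_B)\hc e,\\
\Psi&:\HH(A\times B,I)\to\HH(A,B), & \Psi N&=(U_A\times e')\hc(N\times U_B).
\end{align*}
By Lemma \ref{hat} and the symmetry of $\times$,
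\[
\widehat N\hc p_{2*}\cong d_*\hc(N\times p_{2*})
\cong\langle1,p_2\rangle_*\hc(N\times U_B)
\cong(U_A\times d_*)\hc(N\times U_B).
\]
Since $p_1^*\cong U_A\times t^*$, we get
$\Psi N\cong p_1^*\hc\widehat N\hc p_{2*}$, naturally in $N$. For a span $(a,b)$
from $A$ to $B$, Lemma \ref{onesided} now gives natural isomorphisms
\begin{equation}\label{psiC}
\Psi C\langle a,b\rangle
\cong p_1^*\hc\langle a,b\rangle^*\hc\langle a,b\rangle_*\hc p_{2*}
\cong a^*\hc b_* .
\end{equation}
Take $A=B$ and $a=b=1$. Since $Cd=e$, we obtain the first of the isomorphisms
\begin{equation}\label{snake}
(U_B\times e')\hc(e\times U_B)\cong U_B,\qquad
(e'\times U_B)\hc(U_B\times e)\cong U_B .
\end{equation}
The second follows by reversing the three factors of $B\times B\times B$,
because $e$ and $e'$ are invariant under the symmetry of $B\times B$.

Using \eqref{interchange} and \eqref{snake}, we have, naturally in $M$ and $N$,
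\begin{align*}
\Psi\Phi M&\cong(U_A\times e')\hc(M\times U_B\times U_B)\hc(e\times U_B)\\
&\cong M\hc(U_B\times e')\hc(e\times U_B)\cong M,\\[2pt]
\Phi\Psi N&\cong(U_A\times e'\times U_B)\hc(N\times U_B\times U_B)\hc e\\
&\cong(U_A\times e'\times U_B)\hc(U_A\times U_B\times e)\hc N\cong N .
\end{align*}
So $\Psi$ is an equivalence. By \eqref{psiC} and Lemma \ref{onesided}, so is
$C:\Sp(A,B)\to\HH(A,B)$. In particular it has a right adjoint with invertible
counit.
\end{proof}

\section{Spans}

\subsection{A Characterization of Spans}

We begin with a statement for categories that have only pullbacks. It is a
double categorical counterpart of the characterization in \cite{CKS84}. In the
Cartesian case, the condition that every span be tabulating appears in
\cite[Section 5.1.1]{Law15} and in \cite{HN23}.

\begin{proposition}\label{pullbacks}
A double category is equivalent to $\Span(\E)$ for a category $\E$ with
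pullbacks if and only if it is fibrant and reduced and has strong tabulators.
\end{proposition}
\begin{proof}
The double category $\Span(\E)$ is fibrant. An element of a span is an arrow
into its apex, and a cell is op-Cartesian exactly when it is invertible on
apexes. So it is reduced, and the apexes are strong tabulators.

Conversely, by Lemma \ref{unit} every span is tabulating and every $\kappa$ is a
tabulator. For the identity span on $A$, this says that $1_{U_A}$ is a tabulator
of $U_A$, so that every element of $U_A$ has the form $U_a$. Thus the double
category is unit-pure. The functor $T$ of Proposition \ref{embedding} is then
essentially surjective on each $\HH(A,B)$, and so it is an equivalence.
\end{proof}

\begin{theorem}\label{main}
For a double category $\D$, the following conditions are equivalent.
\begin{enumerate}
\item $\D\simeq\Span(\E)$ for a category $\E$ with finite limits.
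\item $\D$ is Cartesian and fibrant, its co-pointed endomorphisms have strong
Eilenberg-Moore objects, and $\Gamma$ reflects isomorphisms.
\item $\D$ is Cartesian and fibrant, its comonads have strong Eilenberg-Moore
objects, and $\Gamma$ reflects isomorphisms.
\item $\D$ is fibrant and has strong tabulators, $D_0$ has a terminal object,
and $\Gamma$ reflects isomorphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2,3)$ The double category $\Span(\E)$ is fibrant, and it is
Cartesian because products commute with pullbacks. Its functor $\Gamma$ is an
equivalence. A co-pointed span is one with equal legs, and its co-pointed
elements are all the arrows into its apex. If it is a comonad, the counit laws
force $\delta$ to be the diagonal, so all these are comonad elements. In both
cases the apex is a strong Eilenberg-Moore object.

$(2\Rightarrow4)$ This is Proposition \ref{copointed}.

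$(3\Rightarrow4)$ Use Lemma \ref{gamma} and Proposition \ref{comonads}.

$(4\Rightarrow1)$ By Lemma \ref{gamma} and Proposition \ref{pullbacks}, $D_0$
has pullbacks and $\D\simeq\Span(D_0)$. It also has a terminal object.
\end{proof}

\begin{remark}\label{weaker}
In a Cartesian and fibrant double category, the co-pointed $X$-elements of
$\Gamma A$ correspond to the globular cells $\Gamma X\to\Gamma A$. So the axiom
added in \cite{HN23}, applied only to the arrows $t:A\to I$, already says that
$\Gamma$ is fully faithful. Our condition on $\Gamma$ is therefore formally
weaker than that axiom.
\end{remark}

The next two examples show that ``strong'' cannot be omitted from conditions 2
and 3, and that ``Cartesian'' cannot be relaxed to ``precartesian''. The
condition on $\Gamma$ is treated in Example \ref{groups}.

\begin{example}
Regard the Cartesian monoidal category of pointed sets as a double category with
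one object and one vertical arrow. It is Cartesian, fibrant, and reduced. Each
horizontal arrow has exactly one element, its base point, so Eilenberg-Moore
objects of both kinds exist. It is not equivalent to spans in the terminal
category.
\end{example}

\begin{example}
Let $t:X\to I$ be a function between distinct sets that is neither injective nor
surjective. In the double category of sets and relations, keep the objects $X$
and $I$, the functions $1_X,1_I,t$, the six relations
\[
U_X\subsetneq t_*\hc t^*,\qquad t_*,\qquad t^*,\qquad t^*\hc t_*\subsetneq U_I,
\]
and all the cells among them. This is a fibrant double category with $U_I$
terminal in $D_1$. Its vertical category and its hom-categories are non-empty
finite chains, so it is precartesian by \cite[Proposition 4.1.2]{Ale18}. The
co-pointed arrows, all of them comonads, are $U_X$, $U_I$, and $t^*\hc t_*$.
They have the strong Eilenberg-Moore objects $X$, $I$, and $X$. Also $\Gamma t$
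is not invertible. But $\HH(X,X)$ has two non-isomorphic objects, while there is
only one span from $X$ to $X$.
\end{example}

\subsection{The Models of the Original Axioms}

We now drop the condition on $\Gamma$ and return to the hypotheses of
\cite[Theorem 5.3.2]{Ale18}. The classes below are known as reflective
subfibrations \cite{RSS20}. Those that are closed under composition are the
right classes of stable factorization systems \cite{CJKP97}, and for them one
recovers double categories of \cite{HN23}. Related translations between
tabulators and comprehension in fibrations are given in \cite{Law15} and
\cite{Nas25}.

\begin{definition}
Let $\E$ have finite limits. A class $\MM$ of arrows of $\E$ is \textbf{stably
reflective} if:
\begin{enumerate}[label=\roman*.]
\item it determines a replete reflective subcategory of each slice $\E/A$, and
\item pullback functors preserve $\MM$, and also the class $\WW$ of the
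morphisms in the slices that are inverted by the reflectors.
\end{enumerate}
An \textbf{$\MM$-span} is a span $(a,b)$ with $\langle a,b\rangle\in\MM$. We
write $\Span(\E,\MM)$ for the virtual double category obtained from $\Span(\E)$
by keeping only the $\MM$-spans as horizontal arrows.
\end{definition}

\begin{theorem}\label{models}
For a double category $\D$, the following conditions are equivalent.
\begin{enumerate}
\item $\D\simeq\Span(\E,\MM)$ for a category $\E$ with finite limits and a
stably reflective class $\MM$ that contains all diagonals $A\to A\times A$.
\item $\D$ is Cartesian, fibrant, and unit-pure, and its co-pointed
endomorphisms have strong Eilenberg-Moore objects.
\end{enumerate}
Moreover, every $\Span(\E,\MM)$ as in 1 is a double category.
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ The argument follows the pattern of Day's reflection theorem
\cite{Day72}. The composition functors $\E/A\to\E/B$ preserve $\WW$, because
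their right adjoints preserve $\MM$. Whiskering with a fixed span, and taking
the product with a fixed span, are each a pullback functor followed by a
composition functor. So they preserve $\WW$ too.

Restrictions of $\MM$-spans are $\MM$-spans. Hence every cell from a span $X$ to
an $\MM$-span factors uniquely through any $X\to X'$ in $\WW$. Since $\WW$ is
closed under whiskering, the reflection of $M\hc N$ is a composite of $M$ and
$N$ in $\Span(\E,\MM)$. The identity spans are $\MM$-spans, and they are units.
So $\Span(\E,\MM)$ is a fibrant and unit-pure double category.

The product of two $\MM$-spans is a product, in a slice, of pullbacks of arrows
in $\MM$. It is therefore an $\MM$-span. Since $\WW$ is closed under products,
both sides of \eqref{interchange} are reflections of the same span, and so the
double category is Cartesian. The apex of a co-pointed $\MM$-span is a strong
Eilenberg-Moore object, just as in $\Span(\E)$.

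$(2\Rightarrow1)$ By Propositions \ref{copointed} and \ref{embedding}, $\E=D_0$
has finite limits, and $\D$ is equivalent to the part of $\Span(\E)$ determined
by the tabulating spans. Let $\WW$ be the class of the globular cells of
$\Span(\E)$ that $C$ inverts. A span is tabulating if and only if it is
orthogonal to $\WW$.

The class $\WW$ is closed under products with spans. Indeed, $\times$ preserves
op-Cartesian cells, so that $C(X\times Y)\cong CX\times CY$ naturally. It is
also closed under whiskering. For let $X$ and $Y$ be composable spans with inner
legs $b$ and $b'$, and let $r_1,r_2$ be the projections of $X\times_BY$. This
pullback is a strong tabulator of $U_B(b,b')=b_*\hc b'^*$. Hence the element
$\kappa r_1\hc\kappa r_2$ of $CX\hc CY$ is op-Cartesian, and
$C(X\hc Y)\cong CX\hc CY$ naturally.

Consider the isomorphism $\Sp(A,B)\cong\Sp(A\times B,I)$ that sends $(a,b)$ to
$(\langle a,b\rangle,t)$. This functor and its inverse are given by the formulas
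for $\Phi$ and $\Psi$ in Proposition \ref{comonads}, computed in $\Span(\E)$.
So both preserve $\WW$, and therefore both preserve tabulating spans.

Let $\MM$ consist of the arrows $x$ for which $(x,t)$ is tabulating. We have
just shown that the tabulating spans are the $\MM$-spans. The class $\MM$ is
reflective in each $\E/A=\Sp(A,I)$. Pullback along $f$ is both restriction along
$f$ and whiskering with the span $(1,f)$, so it preserves $\MM$ and $\WW$.
Finally, identity spans are tabulating by unit-purity, so $\MM$ contains the
diagonals.
\end{proof}

A vertical arrow $f$ for which $U_f$ is op-Cartesian is called a \textbf{cover}.
Covers are weak isomorphisms, and for relations they are the surjections. One
might hope to repair the theorem of \cite{Ale18} by asking only that covers be
invertible. The following example rules this out. It uses the classical
fibrewise abelianization of groups; see \cite{GS24} for such constructions.

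\begin{example}\label{groups}
Let $\E$ be the category of finite solvable groups, and let $\MM$ consist of the
homomorphisms with abelian kernel. It contains the diagonals. The reflection of
$X\to A$, with kernel $K$, is $X/[K,K]\to A$. The pullback of $X\to A$ along
$A'\to A$ has the same kernel, and
\[
(X\times_AA')/[K,K]\cong(X/[K,K])\times_AA' .
\]
So $\MM$ is stably reflective, and $\D=\Span(\E,\MM)$ satisfies all of
Aleiferi's axioms.

An arrow $f:X\to A$ is a cover exactly when $X/[K,K]\to A$ is invertible. Then
$f$ is surjective and the solvable group $K$ is perfect, so $f$ is invertible.
Nevertheless, the homomorphisms $S_3\to\mathbb Z/2\to1$ lie in $\MM$ and their
composite does not. Now $\MM$ can be recovered from $\D$, as the class of left
legs of tabulators of arrows $A\hto I$. For the relations relative to a stable
factorization system, this recipe gives the right class, which is closed under
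composition. Hence $\D$ is not of that form, and in particular it is not a
double category of spans. Its functor $\Gamma$ is abelianization.
\end{example}

\section{Profunctors}

\subsection{Pure Objects and Kleisli Objects}

The monads and modules in a virtual double category $\mathbb X$ form a virtual
double category $\Mod(\mathbb X)$ \cite{CS10}. For $\E$ with pullbacks,
$\Prof(\E)=\Mod(\Span(\E))$ consists of the internal categories, functors, and
profunctors. It has units and restrictions. It is a double category when, for
instance, $\E$ has finite limits and pullback-stable reflexive coequalizers.

In \cite[Section 6.2]{Ale18}, an object is called discrete if two pullbacks
built from its diagonal satisfy the Beck-Chevalley condition. Conjecture 6.2.7
there says that the discrete objects form a unit-pure double category.
Conjecture 6.2.8 says that a Cartesian and fibrant double category with stable
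local coequalizers is $\Mod$ of its discrete part, provided that all monads have
Kleisli objects and these are discrete. Both statements need to be changed.

\begin{example}
In $\Prof(\mathbf{Set})$, let $J$ be the indiscrete category on two objects. It
is discrete in the above sense, since all the profunctors in the two
Beck-Chevalley cells take singleton values. But there is a cell $U_1\to U_J$
between its two objects, which contradicts Conjecture 6.2.7.

In $\Span(\mathbf{Set})$ every object is discrete. A monad is a small category,
and its set of components is a Kleisli object. So the hypotheses of Conjecture
6.2.8 hold. The conclusion fails, because $\Span(\mathbf{Set})$ is unit-pure and
$\Prof(\mathbf{Set})$ is not.
\end{example}

For the corrected statement, we call the elements of $U_A$ \textbf{2-cells}. The
$X$-elements of $U_A$ are the arrows of a category $A(X)$, whose objects are the
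vertical arrows $X\to A$. They act on the elements of $M:A\hto B$ by horizontal
composition, and we write $\xi\cdot m\cdot\zeta$ for $\xi\hc m\hc\zeta$. We also
write $f\xi$ for $U_f\xi$. For an element $m:f\to g$ and a 2-cell $\xi:x\to y$
into its domain, the interchange law gives
\begin{equation}\label{natural}
f\xi\cdot my=m\xi=mx\cdot g\xi .
\end{equation}

\begin{definition}
An object $A$ is \textbf{pure} if every 2-cell into $A$ is of the form $U_a$.
The pure objects determine a full sub-double category $\Pure(\D)$.
\end{definition}

\begin{definition}
A tabulator $\iota:p\to q$ of $M$ is \textbf{two-dimensional} if, for all
$x,y:X\to TM$ and all 2-cells $\xi:px\to py$ and $\zeta:qx\to qy$ with
$\xi\cdot\iota y=\iota x\cdot\zeta$, there is a unique 2-cell $\theta:x\to y$
with $p\theta=\xi$ and $q\theta=\zeta$.
\end{definition}

This is the second universal property of \cite{GP99}, tested only against
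horizontal units.

\begin{definition}
A \textbf{Kleisli object} of a monad $S:X\hto X$ is a universal monad morphism
$(v,\sigma):(X,S)\to(K,U_K)$. When $X$ is pure, it is \textbf{effective} if
$\sigma$ is Cartesian and every vertical arrow from a pure object to $K$ factors
uniquely through $v$. A double category is \textbf{purely generated} if every
monad on a pure object has an effective Kleisli object, and every object is such
a Kleisli object.
\end{definition}

Here universality means that each monad morphism $(X,S)\to(B,U_B)$ factors
through a unique vertical arrow $K\to B$. These are the Kleisli objects of
\cite{Ale18} and the collapses of \cite{Sch15}. The role of the pure objects is
modelled on the characterization of ordered ideals in \cite{CW87}, and on
Bourke's characterization of 2-categories of internal categories \cite{Bou10}.

\subsection{Categories of Elements}

We record how cells of $\Prof(\E)$ can be shortened, in parallel with Lemma
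\ref{reduction}. The unary case is the known description of tabulators of
internal profunctors; see \cite{Kou22}. We argue with generalized elements
in~$\E$.

For $n\ge1$, a cell $(P_1,\dots,P_n)\to Q$ over $(f,g)$ is a map
$\varphi(m_1,\dots,m_n)$ of the underlying spans that is equivariant at the two
ends and balanced between adjacent variables. A nullary cell at $A$ sends each
object $a$ to an element $\varphi(a):fa\to ga$ of $Q$, with
$f\xi\cdot\varphi(a')=\varphi(a)\cdot g\xi$ for $\xi:a\to a'$.

For $P:A\hto B$, let $\el(P)$ be the internal category whose objects are the
elements of $P$, and whose arrows $m\to m'$ are the pairs $(\xi,\zeta)$ with
$\xi\cdot m'=m\cdot\zeta$. It has projections $p$ and $q$ to $A$ and $B$. A
functor $Y\to\el(P)$ is the same as a nullary cell at $Y$ into $P$.

\begin{lemma}\label{elements}
Let $p$ and $q$ be the projections of $\el(P_1)$. The cells
$(P_1,\dots,P_n)\to Q$ over $(f,g)$ are given by the same maps as:
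\begin{enumerate}[label=\roman*.]
\item the nullary cells at $\el(P_1)$ into $Q$ over $(fp,gq)$, if $n=1$;
\item the cells $(P_2(q,1),P_3,\dots,P_n)\to Q$ over $(fp,g)$, if $n\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
An arrow $(\xi,\zeta):m\to m'$ is the composite of $(1,\zeta):m\to m\cdot\zeta$
and $(\xi,1):\xi\cdot m'\to m'$. So compatibility with $\el(P_1)$ can be tested
on arrows of these two kinds. For $(\xi,1)$ it is equivariance at the left end.
For $(1,\zeta)$ it is equivariance at the right end if $n=1$, and it is balance
between the first two variables if $n\ge2$. The other conditions are unchanged.
\end{proof}

\subsection{A Characterization of Profunctors}

We first prove the corrected form of Conjecture 6.2.8 of \cite{Ale18}. We then
combine it with the characterization of spans, as was proposed there.

\begin{theorem}\label{modules}
If $\D$ is fibrant and purely generated, and has strong two-dimensional
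tabulators, then $\D\simeq\Mod(\Pure(\D))$.
\end{theorem}
\begin{proof}
Let $M$ be a horizontal arrow between pure objects, and let $\theta:x\to y$ be a
2-cell into $TM$. Then $p\theta$ and $q\theta$ are identities. By
\eqref{natural} we have $\iota x=\iota y$, so $x=y$, and $\theta=U_x$ by
two-dimensionality. Thus $TM$ is pure. It follows that $\Pure(\D)$ is fibrant
and unit-pure and has strong tabulators.

Let $\E$ be its vertical category. By Proposition \ref{embedding}, $\E$ has
pullbacks, and $\Mod(\Pure(\D))$ is equivalent to the full part $\mathbb P$ of
$\Prof(\E)$ on the categories and profunctors whose underlying spans are
tabulating. We construct an equivalence $\NN:\D\to\mathbb P$.

Since $\D$ is purely generated, each object $A$ has a coreflection
$v_A:A_0\to A$ into $\E$. We take $v_A=1$ when $A$ is pure. For $M:A\hto B$, the
span
\[
\NN M=T(M(v_A,v_B))
\]
represents the functor on $\E$ that sends $X$ to the $X$-elements of $M$. By the
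Yoneda lemma, $\NN U_A$ underlies an internal category $\NN A$ that represents
$X\mapsto A(X)$, and $\NN M$ is a profunctor $\NN A\hto\NN B$. A vertical arrow
acts by composition, and an $n$-ary cell $\alpha$ acts by
$(m_1,\dots,m_n)\mapsto\alpha(m_1\hc\cdots\hc m_n)$. By the interchange law this
defines a functor $\NN$ of virtual double categories. It preserves restrictions.
The two universal properties of a tabulator show that
\begin{equation}\label{NT}
\NN(TM)\cong\el(\NN M).
\end{equation}

We first show that $\NN$ is an equivalence on vertical categories. The objects
of $\mathbb P$ are, up to isomorphism, the categories $TS$, for $S$ a monad on a
pure object $X$. A monad morphism $(X,S)\to(B,U_B)$ factors uniquely through
$(B_0,U_B(v_B,v_B))$, so by Proposition \ref{embedding} it amounts to a functor
$TS\to\NN B$. Hence Kleisli objects give a left adjoint to $\NN$ on vertical
categories. Its unit is invertible because they are effective. So this left
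adjoint is fully faithful, and it is essentially surjective by hypothesis.

Next we show that $\NN$ is bijective on the cells $M_1\hc\cdots\hc M_n\to M$
over $(f,g)$, by induction on $n$. For $n=0$ these are vertical arrows into
$TM$, and the claim follows from \eqref{NT} and the previous paragraph. For
$n\ge1$, let $\iota:p\to q$ be the tabulator of $M_1$. If $n=1$, composition
with $\iota$ identifies these cells with the nullary cells at $TM_1$ over
$(fp,gq)$. If $n\ge2$, Lemma \ref{reduction} shows that composition with
$\chi\hc1$ identifies them with the cells
$M_2(q,1)\hc M_3\hc\cdots\hc M_n\to M$ over $(fp,g)$. Neither operation changes
the induced map on elements. So $\NN$ carries them to the bijections of Lemma
\ref{elements}, and the induction hypothesis applies.

It remains to show that every $P:\NN A\hto\NN B$ in $\mathbb P$ is isomorphic to
some $\NN M$. Let $p_0$ and $q_0$ be the legs of $P$. The span of arrows of
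$\el(P)$ is the pullback, in $\Sp(P,P)$, of the two actions
\[
(\NN U_A)(p_0,p_0)\longrightarrow P(p_0,q_0)\longleftarrow(\NN U_B)(q_0,q_0).
\]
It is therefore tabulating. So we may identify $\el(P)$ with $\NN Y$ for an
object $Y$, and its projections with $\NN p$ and $\NN q$ for vertical arrows
$p:Y\to A$ and $q:Y\to B$. Put
\[
M=p^*\hc q_*=U_A(1,p)\hc U_B(q,1).
\]
The element $\kappa:U_Y\to M$ gives, by Lemma \ref{elements}, a morphism of
profunctors $j:P\to\NN M$. We show that $j$ is invertible as a morphism of
spans.

Let $R:A_0\hto B_0$. We have $M(v_A,v_B)=U_A(v_A,p)\hc U_B(q,v_B)$, and $\NN$ is
bijective on binary cells. So a globular cell $\alpha:M(v_A,v_B)\to R$ amounts
to a map $\varphi(\xi,m,\zeta)$, defined for $m$ in $P$, $\xi:a\to p_0m$, and
$\zeta:q_0m\to b$, whose value is an element $a\to b$ of $R$, and which is
balanced over $\el(P)$. Balance for the arrows $(\xi,1)$ and $(1,\zeta)$ forces
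\[
\varphi(\xi,m,\zeta)=\psi(\xi\cdot m\cdot\zeta),
\qquad\text{where}\quad\psi(m)=\varphi(1,m,1).
\]
Conversely, this formula defines a balanced map for every morphism of spans
$\psi:P\to TR$. Now $\kappa$ is the horizontal composite of the elements of
$U_A(1,p)$ and $U_B(q,1)$ given by identity 2-cells, so that
$\psi=(T\alpha)j$. Thus $\alpha\mapsto(T\alpha)j$ is a bijection for every $R$.
Since $T$ is fully faithful, $j$ is a reflection of $P$ into the tabulating
spans. But $P$ is already tabulating, so $j$ is invertible.
\end{proof}

\begin{theorem}\label{prof}
For a double category $\D$, the following conditions are equivalent.
\begin{enumerate}
\item $\D\simeq\Prof(\E)$ for a category $\E$ with pullbacks.
\item $\D$ is fibrant and purely generated, it has strong two-dimensional
tabulators, and $\Pure(\D)$ is reduced.
\end{enumerate}
In that case, the source and target of every internal category in a slice $\E/Z$
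have a coequalizer in $\E/Z$, and pullback functors preserve it.
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ The category $\el(P)$ is a tabulator of $P$, and it is strong
by Lemma \ref{elements}. It is two-dimensional by the definition of its arrows.
If $A$ is pure, then the 2-cell from source to target on its object of arrows is
an identity. So the pure objects are the internal categories with only identity
arrows, and the pure part is equivalent to $\Span(\E)$, which is reduced. A
monad on a pure object is an internal category $S$, and a monad morphism from it
to $(B,U_B)$ is a functor $S\to B$. Hence $S$ itself is an effective Kleisli
object, and every object arises in this way.

$(2\Rightarrow1)$ As we saw in the proof of Theorem \ref{modules}, $\Pure(\D)$
is fibrant and has strong tabulators. By Proposition \ref{pullbacks} it is
equivalent to some $\Span(\E)$. Now apply Theorem \ref{modules}.

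For the last claim, let $c:A\to Z$ be a functor to a pure object, and let
$f:Z'\to Z$ be an arrow of $\E$. The span $Q=c^*\hc c_*$ has a globular cell to
$U_Z$, so its legs agree and it is an object of $\E/Z$. Its pullback along $f$
is $Q(f,1)=U_Z(f,c)\hc U_Z(c,1)$. The globular binary cells from this pair to a
span $R$ are the morphisms of spans $Z'\times_ZA_0\to R$ that coequalize
$Z'\times_ZA_1\rightrightarrows Z'\times_ZA_0$. So $Q(f,1)$ is the coequalizer
of this pair in $\Sp(Z',Z)$. All three spans lie in the full subcategory
$\E/Z'$ of the spans of the form $(r,fr)$, so it is a coequalizer there as well.
\end{proof}

When $\E$ has finite limits, the coequalizers in the last claim include those
that define composites of profunctors. Their existence is thus a consequence of
the axioms.

For spans, one-dimensional tabulators were enough. Our last example shows that
they are not enough in Theorem \ref{prof}.

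\begin{example}\label{torsionfree}
Let $\E$ be the category of torsion-free abelian groups. The coequalizer of a
reflexive pair $f,g:X\rightrightarrows Y$ over $Z$ is the quotient of $Y$ by the
saturation of $g(\ker f)$. This subgroup lies in the kernel of $Y\to Z$ and is
unchanged by pullback. So reflexive coequalizers are stable, and $\Prof(\E)$ is
a double category.

Every internal category $A$ is a groupoid. Its group of arrows is
$A_0\oplus A^+$, where $A^+$ consists of the arrows with source $0$, and every
subgroup of $A^+$ determines a subcategory with the same objects. Put
$FA=A^+/2A^+$. Let $\D$ have the same vertical category as $\Prof(\E)$. A
horizontal arrow $A\hto B$ is a pair $(P,R)$ of a profunctor and a subgroup
$R\subseteq FA\times FB$. These are composed as profunctors and as relations. A
cell $(P,R)\to(P',R')$ over $(f,g)$ is a cell $P\to P'$, subject to
$(Ff\times Fg)(R)\subseteq R'$.

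This double category is fibrant. Since $F$ vanishes on the pure objects of
$\Prof(\E)$, it has the same pure part as $\Prof(\E)$, and the same effective
Kleisli objects for monads on pure objects.

We have $\el(P)^+=A^+\times B^+$. Let $T\subseteq\el(P)$ be the subcategory for
which $T^+$ is the preimage of $R$. A functor into $\el(P)$ is an element of
$(P,R)$ exactly when it factors through $T$, so $T$ is a tabulator. It contains
twice every arrow of $\el(P)$. As our groups are torsion-free, nullary cells of
$\Prof(\E)$ at $T$ and at $\el(P)$, with sides that factor through $A$ and $B$,
are the same. Moreover $T^+\to R$ is surjective, so the tabulator is strong.

However, if $R\ne FA\times FB$, then $T$ misses an arrow of $\el(P)$ and is not
two-dimensional. This happens for the unit on the group $\mathbb Z$, regarded as
a category with one object. So $\D$ satisfies all of condition 2 except
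two-dimensionality, and it is not equivalent to any $\Prof(\E')$.
\end{example}

\section{Conclusion}

\subsection{A Comparison of the Characterizations}

Fix a Cartesian and fibrant double category whose co-pointed endomorphisms have
strong Eilenberg-Moore objects. Three further hypotheses have now been
considered.

Unit-purity alone, as in \cite{Ale18}, gives exactly the double categories
$\Span(\E,\MM)$ of Theorem \ref{models}. Unit-purity together with the
requirement that all vertical arrows be Eilenberg-Moore objects, as in
\cite{HN23}, gives the spans. By Theorem \ref{main}, the single requirement that
$\Gamma$ reflect isomorphisms gives the spans as well, and under it co-pointed
arrows may be exchanged for comonads. By Example \ref{groups}, this requirement
cannot be weakened to the invertibility of covers, even if unit-purity is put
back.

For profunctors, tabulators take over the work done by products and
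Eilenberg-Moore objects, and Example \ref{torsionfree} shows that their second
universal property is needed. Our axioms ask for Kleisli objects only on pure
objects. We do not know whether two-dimensionality becomes automatic if one asks
for suitably effective Kleisli objects of all monads.

\end{document}
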